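\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{Th}{Theorem}\renewcommand{\theTh}{\Alph{Th}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Outdiag}{Outdiag}\DeclareMathOperator{\Ker}{Ker}
\newcommand{\F}{\mathbb F}\newcommand{\Z}{\mathbb Z}\newcommand{\GG}{\mathbb G}
\newcommand{\cF}{\mathcal F}\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\Lie}{\mathfrak{Lie}}\newcommand{\Sc}{\mathrm{Sc}}\newcommand{\Id}{\mathrm{Id}}
\newcommand{\gen}[1]{\langle#1\rangle}\newcommand{\cl}[1]{\overline{\langle#1\rangle}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title[Tameness for groups of Lie type]{A short proof that fusion systems of finite groups of Lie type are tame}
\author{Claude}
\date{Autonomous unpublished manuscript}

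\begin{document}

\begin{abstract}
Broto, M{\o}ller and Oliver determined how the outer automorphisms of a finite group of Lie type are related to those of its fusion and linking systems at a prime $p$. We give a much shorter proof of their main theorems, both in the defining characteristic and in cross characteristic. Two of their longest case analyses are replaced by uniform arguments. One takes place on the tree which covers a Moufang polygon. The other uses transvections and split tori, and makes the classification of elementary abelian $2$-subgroups of the exceptional groups unnecessary.
\end{abstract}

\maketitle

Let $G$ be a finite group with Sylow $p$-subgroup $S$, and let $\cF$ and $\cL$ be its fusion system and centric linking system. Automorphisms of $G$ act on $\cL$, and those of $\cL$ act on $S$. This gives homomorphisms
\[ \Out(G)\xrightarrow{\ \kappa_G\ }\Out(\cL)\xrightarrow{\ \mu_G\ }\Out(S,\cF),
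\qquad \bar\kappa_G=\mu_G\circ\kappa_G. \]
The middle group is also the group $\Out(BG^\wedge_p)$ of homotopy classes of self equivalences of $BG^\wedge_p$ \cite[Theorem B]{BLO}. Write $G\sim_pH$ if some isomorphism between Sylow $p$-subgroups of $G$ and $H$ preserves fusion. Following \cite{AOV}, $\cF$ is \emph{tame} if $\kappa_H$ is split surjective for some $H\sim_pG$, and $H$ is then said to \emph{tamely realize} $\cF$.

Let $\Lie(q_0)$ be the class of finite groups of Lie type in characteristic $q_0$, as in \cite{GLS}. The three theorems below are Theorems A--C in the memoir \cite{BMO} of Broto, M{\o}ller and Oliver. We prove them in full, without using any result of that memoir.

\begin{Th}\label{A}
Let $G\in\Lie(p)$ be of universal or adjoint type, with $(G,p)\ne(Sz(2),2)$. Then $\bar\kappa_G$ is an isomorphism. So are $\kappa_G$ and $\mu_G$, unless $G\cong PSL_3(2)$.
\end{Th}

\begin{proof}
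The center of $G$ is a $p'$-group, and $\Out(G)\cong\Out(G/Z(G))$ \cite[Theorem 2.5.14]{GLS}. So we may take $G$ to be adjoint. Then $\bar\kappa_G$ is injective by Lemma \ref{inj}, and $\mu_G$ is onto by Theorem \ref{mu}. In Lie rank at least three, Proposition \ref{rk3} completes the proof. In ranks one and two, use Propositions \ref{rk1}, \ref{rk2} and \ref{rigid2}.
\end{proof}

\begin{Th}\label{B}
Let $G\in\Lie(q_0)$ be of universal or adjoint type, and let $p\ne q_0$ be a prime for which the Sylow $p$-subgroups of $G$ are nonabelian. Then for some prime $q_0^*\ne p$ there is $G^*\in\Lie(q_0^*)$, of universal or adjoint type respectively, such that $G^*\sim_pG$ and $\kappa_{G^*}$ is split surjective. If $p$ is odd or $G^*$ is universal, then $\mu_{G^*}$ is an isomorphism, so that $\bar\kappa_{G^*}$ is split surjective as well.
\end{Th}

\begin{proof}
Suppose that $G$ is universal, and choose $G^*$ as in Proposition \ref{models}. Then $\mu_{G^*}$ is an isomorphism by Theorem \ref{mu} and Proposition \ref{rigid}. By Propositions \ref{kernel} and \ref{image}, $\kappa_{G^*}$ maps a subgroup $\Theta_1\Theta_0\le\Out(G^*)$ isomorphically onto $\Out(\cL)$, unless $p=2$ and $G^*=G_2(5)$. In that case we use $G_2(3)$ instead (Proposition \ref{G2}).

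If $G$ is adjoint, apply this to its universal version, and divide both groups by their centers. This preserves the relation $\sim_p$ by Lemma \ref{centers}. It preserves split surjectivity by Lemma \ref{quot}, since in Proposition \ref{models}, a group with center of order divisible by $p$ is perfect and has Schur multiplier of order prime to $p$ \cite[\S6.1]{GLS}. For odd $p$, $\mu_{G^*}$ is again an isomorphism by Theorem \ref{mu}.
\end{proof}

\begin{Th}\label{C}
Every fusion system of a group $G$ of Lie type, universal or adjoint, is tame. It is tamely realized by a group of Lie type if $S$ is nonabelian, or if $p$ is the defining characteristic and $G\not\cong Sz(2)$.
\end{Th}

\begin{proof}
If $S$ is abelian, then $H=S\rtimes\Aut_G(S)$ has the same fusion system. Its linking system has one object, with automorphism group $H$, so $\kappa_H$ is an isomorphism. The rest follows from Theorems \ref{A} and \ref{B}, the latter applied also to $PSL_3(2)\cong PSL_2(7)$.
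\end{proof}

The general plan is that of \cite{BMO}. In the defining characteristic one studies the amalgam of parabolic subgroups. In cross characteristic one chooses a convenient group by means of \cite{BMO1}, and restricts automorphisms to the $p$-torsion $A$ of a maximal torus. Our arguments in rank one and in rank at least three are essentially those of \cite{BMO}. So are the ideas of recognizing reflections by their commutators with $A$, and root $SL_2$'s as focal subgroups. The simplifications are as follows.

\begin{itemize}
\item In rank two, \cite{BMO} uses the Cartan subgroup and then treats seven small groups separately. We recover the root groups from paths in a tree, for all fields at once. The use of this tree goes back to \cite{DS}, and the last step is the reconstruction of a polygon from its root groups in \cite[(7.5)]{TW}.
\item The injectivity of $\mu_G$ for $p=2$ is proved by Oliver in a long appendix to \cite{BMO}, which rests on \cite{Gr} and \cite{O1}. The later work \cite{Vi} builds on that appendix. We keep its first reduction, to an automizer with a strongly embedded subgroup. We then show that the torus supplies transvections, which leave only $G_2$ and $SU_3$ to be inspected. Transvections also appear as the obstruction at the prime $2$ in the work of Glauberman and Lynd \cite{GLy}.
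\item An eigenvalue estimate replaces the analysis of offenders on $A$. Diagonal automorphisms are written down directly, and central quotients are handled by passing to a $2$-connected cover.
\end{itemize}
The two supplementary theorems of \cite{BMO}, on the Tits group and on abelian subgroups of maximal order, are not reproved here.

Sections \ref{s1} and \ref{s2} collect background. Section \ref{s3} deals with the defining characteristic, and Sections \ref{s4} and \ref{s5} with cross characteristic. The injectivity of $\mu_G$ for $p=2$ is proved in the appendix.

\smallskip\noindent\textbf{Notation:} We write $c_g(x)={}^gx=gxg^{-1}$, and $\Aut_G(H)=N_G(H)/C_G(H)$. The fixed points of $\sigma$ on $X$ are denoted $X^\sigma$, and the $m$-torsion in an abelian group $A$ is denoted $A[m]$.

\section{Automorphisms of fusion and linking systems}\label{s1}

The objects of $\cF$ are the subgroups of $S$, and its morphisms are the maps induced by conjugation in $G$. The group $\Out(S,\cF)$ consists of the fusion preserving automorphisms of $S$, modulo $\Aut_G(S)$. A subgroup $P\le S$ is \emph{centric} if $C_G(P)=Z(P)\times O_{p'}(C_G(P))$, and is \emph{fully normalized} if $N_S(P)$ is Sylow in $N_G(P)$.

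The objects of $\cL$ are the centric subgroups, and the morphisms $P\to Q$ form the set $\{g\in G\mid{}^gP\le Q\}/O_{p'}(C_G(P))$. Restriction of morphisms to a centric subgroup is injective. An \emph{automorphism} $\tau$ of $\cL$ is required to preserve the inclusions and the subgroups $P\le\Aut_\cL(P)$. We write $\tau_P$ for the induced map on $\Aut_\cL(P)$, and $\tau|_S$ for the restriction of $\tau_S$ to $S$. Then $\tau$ commutes with restriction, $\tau|_S$ preserves fusion, and $\tau(P)=\tau|_S(P)$ \cite[\S1.3]{AOV}. Dividing by conjugations by elements of $\Aut_\cL(S)$ gives $\Out(\cL)$, which is called $\Out_{\rm typ}(\cL)$ in \cite{BMO}.

\begin{Thm}[{\cite{Ch}, \cite[Theorems A, C]{O2}, \cite{GLy}}]\label{mu}
Up to isomorphism, $\cL$ and the map $\mu_G$ depend only on $\cF$. The map $\mu_G$ is onto, and is an isomorphism if $p$ is odd.
\end{Thm}

\begin{Lem}\label{gasch}
If $\tau|_S=\Id$, and $P$ is centric and fully normalized, then $\tau_P=c_g$ for some $g\in Z(N_S(P))\le Z(P)$.
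\end{Lem}

\begin{proof}
Set $H=\Aut_\cL(P)$. Since $C_H(P)=Z(P)$, the map $h\mapsto\tau_P(h)h^{-1}$ is a cocycle $H/P\to Z(P)$. It vanishes on the Sylow subgroup $N_S(P)/P$, and so is a coboundary.
\end{proof}

\begin{Lem}\label{quot}
Assume that $p\nmid|Z(G)|$, or that $H_1(G;\F_p)=H_2(G;\F_p)=0$. If $\kappa_G$ is split surjective, then so is $\kappa_{G/Z(G)}$.
\end{Lem}

\begin{proof}
Set $Z=O_p(Z(G))$, $X=BG^\wedge_p$ and $X'=B(G/Z(G))^\wedge_p$. There is a fibration $BZ\to X\to X'$, and $X$ is either equivalent to $X'$ or is its $2$-connected cover. Lifting self equivalences thus defines a homomorphism $\nu\colon\Out(X')\to\Out(X)$, and $\kappa_G$ factors as $\Out(G)\to\Out(G/Z(G))\to\Out(X')\xrightarrow{\nu}\Out(X)$. It suffices to show that $\nu$ is injective.

The component of the constant map in $\mathrm{map}(BZ,X')$ is equivalent to $X'$ by evaluation \cite[Proposition 2.1]{BLO}. By Zabrodsky's lemma \cite[\S3]{Dw}, this implies that $[X',X']\to[X,X']$ is injective. So a map which lifts to the identity is homotopic to the identity.
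\end{proof}

\section{Background on finite groups of Lie type}\label{s2}

We have $G=O^{q_0'}(\bar G^\sigma)$, for a simple algebraic group $\bar G$ with Weyl group $W$ and a Steinberg endomorphism $\sigma$. If $G$ is universal, then $\bar G$ is simply connected and $G=\bar G^\sigma$. Except for the Suzuki and Ree groups, $\sigma=\gamma\psi_q$, where $\gamma$ is a graph automorphism and $\psi_q$ is the field endomorphism for $q=q_0^b$.

By Steinberg's theorem \cite[\S2.5]{GLS},
\[ \Out(G)=\Outdiag(G)\rtimes\Phi\Gamma. \]
The diagonal classes are represented by conjugations by elements of any given $\sigma$-stable maximal torus. The group $\Phi=\gen{\psi_{q_0}}$ has order $b|\gamma|$ (order $b$ for a Suzuki or Ree group over $\F_{q_0^b}$). The graph automorphisms form $\Gamma$, which is trivial for twisted groups. For $B_2(2^b)$, $G_2(3^b)$ and $F_4(2^b)$, the group $\Phi\Gamma$ is generated by a square root of $\psi_{q_0}$ which exchanges long and short roots.

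Let $G$ be universal, and let $\bar T$ be obtained from the standard torus by twisting with $w\in W$ \cite[\S3.3]{Ca}. Suppose that $\delta\in\Phi\Gamma$ fixes $w$; this always holds for $\delta\in\Phi$. Then $\delta(\bar T)$ is $G$-conjugate to $\bar T$. The resulting action on $\bar T$ differs from the standard one by an element of $W$ commuting with $w\sigma$, which is represented in $N_G(\bar T)$. Thus, \emph{modulo inner automorphisms, $\delta$ acts on $\bar T$ as it does on the standard torus}. In particular, $\psi_{q_0}$ acts as the $q_0$-th power map.

A $\sigma$-stable torus is \emph{split} if $\sigma$ acts on it as the $q$-th power map. Let $\bar H$ be connected, reductive and $\sigma$-stable. Its maximal split tori are conjugate under $\bar H^\sigma$. Their centralizers are the maximal tori of the $\sigma$-stable Borel subgroups. So if $\bar H$ contains no nontrivial split torus, it is itself a torus \cite[\S\S16, 20]{Bo}.

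\begin{Lem}\label{odd}
If $q\equiv1\pmod4$, then the number of maximal split tori in $\bar H$ is odd. So each $2$-subgroup of $G$ which normalizes $\bar H$ normalizes one of them.
\end{Lem}

\begin{proof}
Let $W_H$ be the Weyl group of $\bar H$ with respect to a $\sigma$-stable Borel subgroup, and set $f(x)=\sum_{w\in W_H^\sigma}x^{\ell(w)}$. The number in question is a power of $q$ times $f(q)/f(1)$. By the order formula \cite[\S2.9]{Ca}, $f$ is a product of cyclotomic polynomials $\phi\ne x-1$. For each of them, $\phi(q)\equiv\phi(1)\not\equiv0\pmod4$.
\end{proof}

In the next theorem, $q$ and $q'$ are prime to $p$, and closures are taken in $\Z_p^\times$.

\begin{Thm}[{\cite[Theorem A, Examples 4.4--4.5, Proposition A.3]{BMO1}}]\label{equiv}\leavevmode
\begin{enumerate}
\item[(a)] ${}^\gamma\GG(q)\sim_p{}^\gamma\GG(q')$ if $\cl q=\cl{q'}$, or if $-1\in W$ and $\cl{-1,q}=\cl{-1,q'}$.
\item[(b)] If $-1\notin W$ and $\cl{-q}=\cl{q'}$, then ${}^2\GG(q)\sim_p\GG(q')$.
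\item[(c)] Let $q\equiv1\pmod p$. Then ${}^3\!D_4(q)\sim_pG_2(q)$ if $p\ne3$, and ${}^2\!E_6(q)\sim_pF_4(q)$ if $p\ne2$.
\item[(d)] If $pq$ is odd and $q^n\not\equiv\varepsilon\pmod p$, then $SO^\varepsilon_{2n}(q)\sim_pSO_{2n-1}(q)$.
\end{enumerate}
\end{Thm}

Point (d) also holds for spin groups. Indeed, $S$ normalizes a maximal torus $T$ of $SO$, and $SO=\Omega\cdot O_2(T)$. By coprime action, $SO=\Omega\cdot C_{SO}(S)$, and hence $SO\sim_p\Omega\sim_pSpin$.

\section{The equicharacteristic case}\label{s3}

Here $G\in\Lie(p)$ is adjoint, $B=UT$ is a Borel subgroup, and $S=U$. By the Borel--Tits theorem \cite[Theorems 2.6.5, 3.1.3]{GLS}, the fully normalized centric radical subgroups are the $O_p(P)$ for parabolic subgroups $B\le P<G$, and $\Aut_\cL(O_p(P))=P$. So an automorphism of $\cL$ induces an automorphism of the amalgam of these parabolics. It is determined by the latter, by Alperin's fusion theorem for linking systems \cite[Theorem 1.12]{AOV}.

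\begin{Lem}\label{inj}
The map $\bar\kappa_G$ is injective.
\end{Lem}

\begin{proof}
Let $\delta\in\Aut(G)$ centralize $U$. By Steinberg's theorem, $\delta=c_uc_t\delta'$, with $u\in U$, $t$ in the algebraic torus, and $\delta'\in\Phi\Gamma$. Each simple root group has the additive group of a field as its top quotient, and $U$ maps onto the product of these fields. On this product, $c_u$ acts trivially, $c_t$ acts by the values of the simple roots, and $\delta'$ acts by field automorphisms and a permutation of the factors. Hence $\delta'$ and $c_t$ are trivial.
\end{proof}

\begin{Prop}\label{rk3}
If $G$ has Lie rank at least three, then $\kappa_G$ is onto.
\end{Prop}

\begin{proof}
In this case $G$ is the amalgamated sum of its proper standard parabolic subgroups \cite[Theorem 13.5]{Ti}. So each automorphism of the amalgam extends to $G$.
\end{proof}

\begin{Prop}\label{rk1}
If $G\not\cong Sz(2)$ has Lie rank one, then $\bar\kappa_G$ is onto.
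\end{Prop}

\begin{proof}
For $PSU_3(2)$, we have $U\cong Q_8$ and $|\Out(U)|=6=|\Out(G)|$, so Lemma \ref{inj} suffices. For ${}^2G_2(3)$, we have $U\cong C_9\rtimes C_3$ and $\Out(U)\cong\Sigma_3$. The image of $T$ has order $2$ and is self-normalizing, so $\Out(U,\cF)=1$.

In all other cases, the Frattini quotient $M$ of $U$ is a field, and $T$ acts faithfully on it by multiplications which generate it as a ring. Let $\varphi\in\Aut(U)$ preserve fusion. By the Schur--Zassenhaus theorem, we can assume that $\varphi$ normalizes $\Aut_T(U)$. Then it is semilinear on $M$. After composing with diagonal and field automorphisms, it is trivial on $M$, and hence commutes with $T$.

If $\varphi\ne\Id$, then $x\mapsto x^{-1}\varphi(x)$ induces a nonzero $T$-homomorphism from the simple module $M$ to a later factor in the standard central series of $U$ (see \cite[\S2.4]{GLS}). For $PSL_2(q)$ there is no such factor, and for $PSU_3(q)$ it is smaller than $M$. For the Suzuki and Ree groups, if $\lambda\in\F_q^\times$ acts on $M$ as $\lambda$, then it acts on such a factor as $\lambda^{1+\theta}$, or (for Ree groups) as $\lambda^{2+\theta}$, where $\theta=\sqrt{pq}$. Since $q>p$, these exponents are not congruent to powers of $p$ modulo $q-1$. So $\varphi=\Id$.
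\end{proof}

Now let $G$ have rank two, with maximal parabolics $P_1,P_2>B$. Its building $\Delta$ is a Moufang $n$-gon, $n\in\{3,4,6,8\}$, which we regard as a bipartite graph. The group $\tilde G=P_1*_BP_2$ acts on a tree which covers $\Delta$. By unique path lifting, the pointwise stabilizer in $\tilde G$ of a subtree maps isomorphically onto the pointwise stabilizer in $G$ of its image.

Lift the standard apartment to a line $(x_i)_{i\in\Z}$ such that $B$ fixes $x_n$ and $x_{n+1}$. Let $U_i\le\tilde G$ be the group of elements fixing all neighbors of $x_{i+1},\dots,x_{i+n-1}$. We use the following standard facts \cite[Chapters 3--5, 16]{TW}.
\begin{enumerate}
\item[(R1)] $\tilde G$ is transitive on the paths of length $n+1$ starting at vertices of a given type.
\item[(R2)] $U_i$ maps isomorphically onto a root group, and is transitive on the neighbors of $x_{i+n}$ other than $x_{i+n-1}$. Also, $U=U_1\cdots U_n$ with unique factorization, and $[U_i,U_j]\le U_{i+1}\cdots U_{j-1}$ for $i<j<i+n$.
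\item[(R3)] For $n=6,8$, let $Z_i\le U_i$ be the pointwise stabilizer of the ball of radius $n/2$ around $x_{i+n/2}$. The numbering can be chosen so that the following hold. If $n=6$, then $Z_i=U_i$ for even $i$ (the long root groups). If $n=8$, then for even $i$, $U_i$ is a Sylow $2$-subgroup of $Sz(q)$ and $Z_i\ge\Omega_1(U_i)$; and $[U_5,U_7]=1$.
\end{enumerate}

\begin{Prop}\label{rk2}
If $G$ has Lie rank two, then $\bar\kappa_G$ is onto.
\end{Prop}

\begin{proof}
By Theorem \ref{mu}, a fusion preserving automorphism $\varphi$ of $U$ comes from an automorphism of $\cL$. So it extends to an automorphism $\chi$ of $\tilde G$, with a compatible automorphism $f$ of the tree which preserves the edge $x_nx_{n+1}$. Let $\Pi$ be the path $(x_{n/2},\dots,x_{3n/2+1})$, or $(x_2,\dots,x_5)$ if $n=3$. That edge is its middle edge. So by (R1), after composing with an element of $B$, we can assume that $f$ fixes or reverses $\Pi$. We claim that
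\begin{equation}\label{perm}
\chi(U_i)=U_i\quad(1\le i\le n),\qquad\text{respectively}\qquad\chi(U_i)=U_{n+1-i}\quad(1\le i\le n).
\end{equation}

For $n\le4$ this is immediate, since $\Pi$ contains the paths which define $U_1,\dots,U_n$. If $n=6$ and $f$ reverses $\Pi$, then $f$ exchanges the two types of vertex. Then $U_i=Z_i$ for all $i$, and \eqref{perm} holds because $\Pi$ contains $x_4,\dots,x_9$. If $n=8$, the two types have different valences and cannot be exchanged.

So assume that $n=6$ or $8$ and that $f$ fixes $\Pi$. Then $\chi$ normalizes $U_i$ for $n/2-1\le i\le n/2+2$. It also normalizes $Z_0$ and $Z_n$, and hence $L=\gen{Z_0,Z_n}$. This is a normal subgroup of the rank one group $\gen{U_0,U_n}$; they are equal except for ${}^2\!F_4(2)$, where $L$ is dihedral of order $10$. In all cases $L$ contains an element $m$ which reflects our line at $x_n$, so that ${}^mU_i=U_{n-i}$. The element $m^{-1}\chi(m)\in L$ fixes $x_{n-1}$ and $x_{n+1}$, and so lies in $T$. Thus \emph{if $\chi$ normalizes $U_i$, then it normalizes $U_{n-i}$.} For $n=6$ we already have $U_2,\dots,U_5$ and $U_6=Z_6$, and this gives $U_1$.

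For $n=8$ we have $U_3,\dots,U_6$, and it remains to treat $U_7$ and $U_8$. By (R2), $f$ agrees on $(x_6,\dots,x_{15})$ with some $g\in U_5U_6$. Hence $\chi(U_7)={}^gU_7=U_7$, and $\chi(U_8)={}^gU_8\le U_5U_6U_7U_8$. For $y\in U_8$, write $\chi(y)=vy'$ with $v\in U_5U_6U_7$ and $y'\in U_8$. Both $\chi(y)$ and $y'$ normalize $L$, and hence so does $v$. But $v$ lies in the unipotent radical of the stabilizer of $x_8$, which meets $L$ trivially. So $v$ centralizes $L$, and $v={}^mv\in U_1U_2U_3$. Thus $v=1$, which proves \eqref{perm}.

Each vertex or edge of $\Delta$ has the form $ux$, with $u\in U$ and a unique $x$ in the standard apartment. The stabilizer of $x$ in $U$ is the product of those $U_i$ which fix $x$. By \eqref{perm}, the rule $ux\mapsto\varphi(u)x'$ therefore defines an automorphism of $\Delta$, where $x'$ is $x$ or its mirror image, respectively. This automorphism permutes the root groups, which are defined in terms of $\Delta$ and generate $G$. So it normalizes $G$, and conjugation by it extends $\varphi$.
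\end{proof}

\begin{Prop}\label{rigid2}
If $G\not\cong PSL_3(2)$ has Lie rank at most two, then $\mu_G$ is injective.
\end{Prop}

\begin{proof}
Let $\tau|_U=\Id$. In rank one, $\tau$ is inner by Lemma \ref{gasch}. In rank two, that lemma shows that $\tau$ acts on $P_i$ as $c_{z_i}$ with $z_i\in Z(U)$, and $z_1z_2^{-1}\in Z(B)=C_{Z(U)}(T)$. If $Z(B)=Z(P_1)Z(P_2)$, then we can arrange that $z_1=z_2$, and $\tau$ is inner.

For $n=3$, $Z(B)=1$ unless $q=2$. For $n\ge4$, the commutator relations show that $Z(U)$ lies in the highest root group, except for $B_2(2^b)$ and $G_2(3^b)$, where it is the product of the highest long and short root groups. Each of these one or two factors is $T$-invariant and is centralized by some $O^{p'}(P_i)$. Its $T$-fixed points therefore lie in $Z(P_i)$.
\end{proof}

\section{The cross characteristic case: I}\label{s4}

From now on, $G$ is universal, $p$ is not its characteristic, and $S$ is nonabelian. For odd $p$, let $d$ be the order of $q$ modulo $p$.

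\begin{Prop}\label{models}
We have $G\sim_pG^*$ and $|Z(G)|_p=|Z(G^*)|_p$ for one of the following universal groups $G^*$, defined over $\F_q$ with $q=r^b$ and $r$ prime.
\begin{enumerate}
\item[(I)] $p=2$, $\sigma=\gamma\psi_q$ with $|\gamma|\le2$, and $q=5$ or $q=3^{2^j}$ with $j\ge1$.
\item[(II)] $G^*$ is untwisted, $-1\notin W$, and $d=1$.
\item[(III)] $G^*$ is untwisted or ${}^3\!D_4(q)$, $-1\in W$, and $d=2$.
\item[(IV)] $G^*=SL_n(q)$ with $d\ge2$; or $d\ge4$ is even, and $G^*$ is $Sp_{2n}(q)$, $Spin_{2n+1}(q)$, or $Spin^\varepsilon_{2n}(q)$ with $q^n\equiv\varepsilon\pmod p$.
\item[(V)] $G^*=E_8(q)$ with $p=5$ and $d=4$; or $G^*={}^2\!F_4(q)$ with $p=3$.
\end{enumerate}
In \textup{(II)--(V)}, $p$ is odd and $\cl r=\Z_p^\times$. Here $r=2$ for $F_4$ and ${}^2\!F_4$, and $r$ is odd otherwise. Except for ${}^2\!F_4$, we have $b=[\Z_p^\times:\cl q]$.
\end{Prop}

\begin{proof}
By \emph{changing the sign of $q$} we mean replacing it by a prime congruent to $-q$ modulo a high power of $p$, while exchanging the twisted and untwisted forms if $-1\notin W$. By Theorem \ref{equiv}(a,b), this preserves fusion.

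Let $p=2$. The groups ${}^2G_2(q)$ have abelian Sylow $2$-subgroups, and ${}^3\!D_4(q)\sim_2G_2(q)$. Change sign, if necessary, so that $q\equiv1\pmod4$. Then $\cl q=1+2^k\Z_2$ is topologically generated by $5$ if $k=2$, and by $3^{2^{k-2}}$ otherwise. This gives (I).

Let $p$ be odd. The only Suzuki or Ree group which occurs is ${}^2\!F_4(q)$, with $p=3$. For the other groups, $S$ is nonabelian only if the order polynomial is divisible by the $dp^i$-th cyclotomic polynomial for some $i\ge1$ \cite[10-1]{GL}. For exceptional types this forces $d\le2$, apart from the $E_8$ case in (V). It also forces $p=3$ for $G_2$, $F_4$, ${}^3\!D_4$, and for $E_6$ with $d=2$, and it excludes $B_2$. Now proceed in order.

Remove ${}^2\!A_n$ and ${}^2\!E_6$ by changing sign. Replace $E_6(q)$ with $d=2$ by a group $F_4(q')$, using a change of sign and Theorem \ref{equiv}(c). If $G=Spin_{2n}^\varepsilon(q)$ with $q^n\not\equiv\varepsilon$, make $q$ odd and apply Theorem \ref{equiv}(d). In the remaining cases of type $D_n$ with $n$ odd and $d\le2$, change sign if necessary to reach (II). In all other cases of type $D_n$, and whenever $-1\in W$, change sign if necessary to make $d$ even. Finally, choose $r$ by Dirichlet's theorem (or $r=2$ for $F_4$), and replace $q$ by $r^b$, which generates the same closed subgroup. Comparing the orders of the centers shows that none of these steps changes $|Z(G)|_p$.
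\end{proof}

We now assume that $G$ is one of the groups in this list. There is a $\sigma$-stable maximal torus $\bar T$, normalized by $S$, such that $A=O_p(\bar T^\sigma)$ satisfies $C_S(A)=A$. We describe $A$ and $W_0=\Aut_G(A)$. For odd $p$ this is the known Sylow structure \cite[10-1]{GL}, \cite[\S4.10]{GLS}, and $W_0$ is the relative Weyl group of a Sylow $d$-torus (see \cite{BMM}, \cite{LT}, \cite{Ma}). For $p=2$ it is justified below.

\step{Cases (I)--(III).} On the coroot lattice $Y$ of $\bar T$, $\sigma$ acts as $u\gamma$. Here $u=q$ in (I) and (II), where $\bar T$ is the standard torus, and $u=-q$ in (III). The order of $\gamma$ is a power of $p$, and $W_0=W^\gamma$. Set $p^k=|u-1|_p$, and set $\hat p=4$ if $p=2$ and $\hat p=p$ otherwise.

Let $J$ run over the $\gamma$-orbits of simple roots. The vectors $y_J=\sum_{\alpha\in J}\alpha^\vee$ are a basis of $Y_0=Y^\gamma$. They are the simple roots of an irreducible root system with Weyl group $W_0$ and simple reflections $s_J$. Since $\bar T$ is the direct product of the images of the simple coroots $h_\alpha$,
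\[ A=\prod_JA_J,\qquad A_J\text{ cyclic of order }p^k|J|,\qquad A[\hat p]\cong Y_0/\hat pY_0. \]
By Minkowski's lemma, $W_0$ acts faithfully on $A[\hat p]$. Hence no root is trivial on $A$: otherwise its whole $\gamma$-orbit would be, and the corresponding reflection in $W_0$ would centralize $A$. So $C_{\bar G}(A)^0=\bar T$. Together with Lemma \ref{odd}, this proves the assertions above for $p=2$.

Call $J$, and the conjugates of $s_J$, \emph{unitary} if $J$ consists of two adjacent roots, with sum $\beta$. This happens only for $p=2$ and $G=SU_{2m+1}(q)$. For $t\in\bar T$,
\begin{equation}\label{refl}
t\,s_J(t)^{-1}=\prod_{\alpha\in J}h_\alpha(\alpha(t))\quad\text{($J$ not unitary)},\qquad
t\,s_J(t)^{-1}=h_\beta(\beta(t))\quad\text{($J$ unitary)}.
\end{equation}
In particular, $C_A(W_0)=O_p(Z(G))$ if there is no unitary orbit.

\step{Case (IV).} Here $A\cong(\Z/p^k)^m$, where $p^k=|q^d-1|_p$ and $m\ge p$. The group $W_0$ is the group $G(d,1,m)$ of monomial matrices whose nonzero entries lie in the group $\mu_d$ of $d$-th roots of unity, except in type $D_n$. In that type, $m=2n/d$ and $\varepsilon=(-1)^m$. The full orthogonal group induces $G(d,1,m)$, and $W_0$ is the subgroup $G(d,2,m)$ of index two, in which the product of the nonzero entries is a square in $\mu_d$.

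\step{Case (V).} For $E_8$, $A\cong(\Z/5^k)^4$ and $W_0=G_{31}\cong(C_4\circ2^{1+4}).Sp_4(2)$, with $5^k=|q^4-1|_5$. For ${}^2\!F_4$, $A\cong(\Z/3^k)^2$ and $W_0\cong GL_2(3)=Q_8.\Sigma_3$, with $3^k=|q+1|_3=3|b|_3$.

\smallskip
In cases (III)--(V), $O_{p'}(W_0)$ fixes no nontrivial element of $A$.

\begin{Lem}\label{centers}
In Proposition \textup{\ref{models}}, $G/Z(G)\sim_pG^*/Z(G^*)$.
\end{Lem}

\begin{proof}
This is clear if the centers have order prime to $p$. Otherwise $G^*$ is in case (I) or (II) and has no unitary orbit. A fusion preserving isomorphism sends $O_p(Z(G))$ into $C_A(W_0)=O_p(Z(G^*))$, and onto it since the orders agree.
\end{proof}

\begin{Lem}\label{char}
Each normal subgroup $A'$ of $S$ isomorphic to $A$ is $N_G(S)$-conjugate to $A$.
\end{Lem}

\begin{proof}
Let $p$ be odd. Then $C_S(A[p])=A$. By \cite[10-2]{GL}, $A[p]$ is the only elementary abelian subgroup of its rank in $S$, which gives $A'=A$, unless $p=3$ and $G$ has type $A_2$, $G_2$, ${}^3\!D_4$ or ${}^2\!F_4$. In these cases $|S:A|=|Z(S)|=3$, so $A'\ne A$ forces $|S|=27$. Then $S\rtimes Q_8\le SL_3^\pm(q)\le G$, and $Q_8$ permutes the maximal subgroups of $S$ transitively.

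Let $p=2$, and let $w\in A'A/A\le W_0$. Since $[A,A',A']=1$, we have $(w-1)^2Y_0\subseteq4Y_0$. So for each eigenvalue $\zeta$ of $w$, $(\zeta-1)^2/4$ is an algebraic integer, all of whose conjugates have absolute value at most $1$. This forces $\zeta=\pm1$. Then $(w-1)^2=-2(w-1)$, so $w$ lies in the normal subgroup $W_1=C_{W_0}(A^2)$ of $W_0$.

If some $A_J$ has order at least $8$, then $W_1$ fixes $y_J$ modulo $4Y_0$. Since $y_J$ is less than twice as long as the shortest vectors in $Y_0$, $W_1$ fixes $y_J$. Being normal, it fixes all $W_0$-conjugates of $y_J$. So $W_1=1$ and $A'=A$.

Otherwise $G$ is untwisted and $q=5$. Now $w\equiv1\pmod2$, so $Y$ is the orthogonal sum of its intersections with the two eigenspaces of $w$. Each short coroot, being a shortest vector, lies in one of them. If $G$ is not $Sp_{2n}(5)$ for some $n\ge1$, then the short coroots form an irreducible root system of full rank $l\ge2$, and hence $w=\pm1$. If $w=-1$ occurred, we would have $4^l=|A'|\le2|A[2]|=2^{l+1}$, which is false. So $A'=A$.

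If $G=Sp_{2n}(5)$, each such $w$ changes signs of coordinates, so $A'\le(Q_8)^n\le SL_2(5)^n$. Being abelian of order $4^n$, $A'$ is a product of cyclic subgroups of the factors, and is conjugate to $A$ in $SL_2(5)^n$. By Burnside's lemma, normal subgroups of $S$ which are conjugate in $G$ are conjugate in $N_G(S)$.
\end{proof}

\section{The cross characteristic case: II}\label{s5}

We keep the above notation. By Theorem \ref{mu} and Proposition \ref{rigid}, $\mu_G$ is injective. Set $\cN=\Aut_\cL(A)$, so that $S\le\cN$ and $\cN/A=W_0$. By Lemma \ref{char}, each class in $\Out(\cL)$ contains some $\tau$ with $\tau(A)=A$. Restriction to $A$ defines a homomorphism
\[ \omega\colon\Out(\cL)\longrightarrow N_{\Aut(A)}(W_0)/W_0. \]
We determine its kernel and image.

In cases (I)--(III), each reflection $s\in W_0$ determines a rank one subgroup $G_s\le G$ and a cyclic group $A_s=A\cap G_s$, with $A_{s_J}=A_J$. For odd $p$ we only need the latter, and can define it as $A_s=[A,s]$. For $p=2$, set $K_s=G_s\cong SL_2(q^{|J|})$ if $s$ is conjugate to a nonunitary $s_J$. If $s$ is unitary, let $K_s\cong SL_2(q)$ be generated by the centers of the two root groups of $G_s\cong SU_3(q)$. Let $Q_s$ be the image of $N_{K_s}(\bar T)$ in $\cN$. It is a generalized quaternion group.

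\begin{Lem}\label{roots}
In cases \textup{(I)--(III)}, suppose that $\tau(A)=A$, and let $\theta$ be the induced automorphism of $W_0$. Then $\theta$ permutes the reflections, and $\tau(A_s)=A_{\theta s}$. If $p=2$, then $\tau_A(Q_s)=Q_{\theta s}$.
\end{Lem}

\begin{proof}
Let $w\in W_0$ be an involution, and let $Y_-\le Y_0$ be the sublattice which it negates. Since $2Y_-\le(w-1)Y_0\le Y_-$, the group $[A[\hat p],w]$ has the same rank as $Y_-$. So $w$ is a reflection if and only if this group is cyclic. This proves the first statement, and finishes the proof for odd $p$.

Let $p=2$. After conjugating in $\cN$, we can assume that $s\in S/A$. Set $Z_s=C_A(s)$. The group $C_{W_0}(Z_s)$ fixes a direct summand of corank one in $Y_0/4Y_0$. So it is a $2$-group whose involutions are reflections. The kernel of the determinant on it contains no involution, and hence $C_{W_0}(Z_s)=\gen s$.

If a root is trivial on $Z_s$, then the corresponding reflection of $W_0$ centralizes $Z_s$, and so equals $s$. By \eqref{refl}, the roots trivial on $Z_s$ are therefore exactly those of $K_s$. (In the unitary case, the roots in $J$ are nontrivial on $h_\beta(-1)\in Z_s$.) By uniqueness in the Bruhat decomposition, $C_G(Z_s)=\bar T^\sigma K_s$. This group has Sylow subgroup $C_S(Z_s)=AQ_s$ and commutator subgroup $K_s$, so its focal subgroup is $Q_s$. Since $\tau|_S$ preserves fusion and sends $Z_s$ to $Z_{\theta s}$, it sends $Q_s$ to $Q_{\theta s}$. In particular, comparing orders shows that $\theta$ preserves unitary reflections. If $s$ is not unitary, then $A_s=A\cap Q_s$, and we are done.

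If $s$ is unitary, then $S\cap G_s=Q_s\gen x$ is semidihedral, where $x\notin A$ is an involution. It is conjugate to the involution in $Q_s$. So $\tau(x)$ is conjugate to the involution in $Q_{\theta s}$, and has a $2$-dimensional $(-1)$-eigenspace on the natural module. But $\tau(x)$ is a monomial matrix which exchanges one hyperbolic pair of basis lines. This accounts for one eigenvalue $-1$. Its other diagonal entries are equal in pairs, apart from the middle one. So the middle entry is $-1$ and the others are $1$, which means that $\tau(x)\in G_{\theta s}$. Hence $\tau(S\cap G_s)=S\cap G_{\theta s}$, and we intersect with $A$.
\end{proof}

Set $\Theta_1=O_p(\Outdiag(G))$ in cases (I) and (II), and $\Theta_1=1$ otherwise.

\begin{Prop}\label{kernel}
The map $\kappa_G$ sends $\Theta_1$ isomorphically onto $\Ker(\omega)$.
\end{Prop}

\begin{proof}
Let $[\tau]\in\Ker(\omega)$. The element $\tau|_A\in W_0$ normalizes $S/A$, so it is induced by an element of $N_\cN(S)$. We can thus assume that $\tau|_A=\Id$. Then $\tau_A(n)=c(nA)\,n$ for a cocycle $c\colon W_0\to A$. Since $\mu_G$ is injective, $\tau_A$ determines $[\tau]$. In cases (III)--(V), $H^1(W_0;A)=0$ because $O_{p'}(W_0)$ has no fixed points, and so $[\tau]=1$.

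In cases (I) and (II), $c(s_J)\in A_J$, and $c(s_J)\in h_\beta(\F_q^\times)$ if $J$ is unitary. For odd $p$ this holds because $s_J$ inverts $c(s_J)$, and for $p=2$ because $\tau_A$ normalizes $Q_{s_J}$. The values of the simple roots on an element of $\bar T$ can be prescribed freely. So by \eqref{refl}, and surjectivity of the norm $\F_{q^2}^\times\to\F_q^\times$ in the unitary case, there is a $p$-element $t\in\bar T$ with
\[ t\,s_J(t)^{-1}=c(s_J)\quad\text{for all $J$},\qquad(\gamma\alpha)(t)=\alpha(t)^q\quad\text{for all simple roots $\alpha$.} \]
The second condition says that $c_t$ is a diagonal automorphism of $G$. By the first, it agrees with $\tau$ on $\cN$. Thus $[\tau]\in\kappa_G(\Theta_1)$.

Conversely, each element of $\Theta_1$ is represented by $c_t$ for a $p$-element $t\in\bar T$, and so maps into $\Ker(\omega)$. If its image is trivial, then $c_t$ acts on $\cN$ as some $a\in A$ does, and $W_0$ fixes $ta^{-1}$. By \eqref{refl}, $ta^{-1}\in Z(\bar G)$ unless $G=SU_{2m+1}(q)$ and $p=2$. In that case $\Theta_1=1$.
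\end{proof}

Let $\Sc\le\Aut(A)$ be the group of power maps, which we call scalars.

\begin{Prop}\label{image}
Some subgroup $\Theta_0\le\Phi\Gamma$ is mapped isomorphically onto $\mathrm{Im}(\omega)$ by $\omega\kappa_G$, unless $p=2$ and $G=G_2(5)$. In that case $|\mathrm{Im}(\omega)|\le2$.
\end{Prop}

\begin{proof}
Recall from Section \ref{s2} that the generator $\psi_r$ of $\Phi$ induces the scalar $r$, and that in cases (I)--(III), $\Phi\Gamma$ acts on $\bar T$ in the standard way. Let $\varphi\in\Aut(A)$ represent an element of $\mathrm{Im}(\omega)$.

\step{Cases (I)--(III).} We first show that $\varphi\in W_0\cdot\Sc\cdot\Gamma$, except for $G_2(5)$. By Lemma \ref{roots}, the $\varphi s_J\varphi^{-1}$ are reflections. Since the Coxeter diagram is a tree, we can choose unit normals for them with pairwise nonpositive inner products. These have the same Gram matrix as the normals of the $s_J$, because the orders $2,3,4,6$ determine the angles. The resulting isometry normalizes $W_0$, and so permutes the chambers. After multiplying $\varphi$ by an element of $W_0$, we thus have
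\[ \varphi s_J\varphi^{-1}=s_{\pi J},\qquad\varphi(A_J)=A_{\pi J} \]
for a symmetry $\pi$ of the Coxeter diagram.

The map $s_I-1\colon A_J[\hat p]\to A_I[\hat p]$ is onto exactly when the corresponding Cartan integer is prime to $p$. So $\pi$ cannot reverse a bond of multiplicity $p$. Hence if $\pi\ne1$, then $G$ is untwisted and is simply laced, or $G_2(q)$ with $p=2$, or $F_4(q)$ with $p=3$. By our choice of $r$, $\pi$ is then induced by a graph automorphism, except for $G_2(5)$. So assume that $\pi=1$.

Now $\varphi$ commutes with $W_0$, and acts on each $A_J$ as a power $a_J$. Two adjacent orbits can be labeled $I$ and $J$ so that $I$ is not unitary, $|I|\le|J|$, and $\alpha(h_{\alpha'}(\lambda))=\lambda^{-1}$ for some $\alpha\in I$ and $\alpha'\in J$. By \eqref{refl}, $s_I-1\colon A_J\to A_I$ is then an isomorphism or a norm map, and is onto. So $a_I\equiv a_J\pmod{|A_I|}$. The diagram is connected, and so is the subdiagram of orbits with $|J|>1$. Hence $\varphi\in\Sc$.

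For $G_2(5)$ we have $\Sc=\{\pm1\}\le W_0$, and hence $|\mathrm{Im}(\omega)|\le2$. Otherwise, set $\Theta_0=\Phi$ in case (II), and $\Theta_0=\Phi\Gamma$ in cases (I) and (III). The longest element $w_0\in W_0$ acts on $\bar T$ as $-\gamma_0$, where $\gamma_0$ is a diagram automorphism, trivial if and only if $-1\in W$.

Suppose that $\delta\in\Theta_0$ acts on $A$ as some $w\in W_0$. Then $w$ permutes the simple reflections, so it sends the fundamental chamber to itself or its negative. Thus $w=1$ or $w=w_0$. Note also that an element of $\Phi\Gamma$ which acts as a scalar fixes each $s_J$, and so lies in $\Phi$. We compare $|\Phi|=b|\gamma|$ with the exponent $p^k|\gamma|$ of $A$.
\begin{itemize}
\item In case (II), $\Phi$ maps isomorphically onto $\Sc$, and $\Gamma$ is generated by $\gamma_0=-w_0$. This gives surjectivity. Since $w_0$ is not central, it is not a scalar, and so $\delta=1$.
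\item In case (III), $w_0=-1$ and $\Phi$ maps isomorphically onto $\Sc/\{\pm1\}$. This gives both surjectivity and $\delta=1$.
\item In case (I), $\Phi$ acts faithfully on $A$, and $\Sc=\gen r\times\gen{-1}$. Also, $\gamma_0$ acts on $A$ as an element of $\Phi\Gamma$; in a twisted group, $\gamma$ acts as $\psi_q^{-1}$. Since $-1=w_0\gamma_0$, we get surjectivity. If $w=w_0$, then an element of $\Phi\Gamma$, and hence of $\Phi$, acts as $-1$. This is impossible, so $w=1$ and $\delta=1$.
\end{itemize}

\step{Case (IV).} Consider the nontrivial cyclic groups of the form $[A,w]$, for $w\in W_0$ of order prime to $p$. They form two $W_0$-orbits: the $m$ coordinate axes, and $d\binom m2>m$ others. So $\varphi$ permutes the axes. Modulo $G(d,1,m)\cdot\Sc$, it is diagonal with first entry $1$. Conjugating the transposition $(1\,i)\in W_0$ shows that its $i$-th entry lies in $\mu_d$. Thus $\varphi\in G(d,1,m)\cdot\Sc$.

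The group $G(d,1,m)\Sc/G(d,1,m)\cong\Sc/\mu_d$ is cyclic of order $b$, generated by $r$. So if $W_0=G(d,1,m)$, we take $\Theta_0=\Phi$. If $W_0=G(d,2,m)$, then $G(d,1,m)\Sc/W_0$ has order $2b$. For odd $m$, the scalar $q=r^b$ generates $\mu_d$ and is not in $W_0$. So $r$ generates this quotient; and $|\Phi|=2b$ since $G$ is twisted. Take $\Theta_0=\Phi$. For even $m$, we have $\mu_d\le W_0$, and $G$ is untwisted. Modulo inner and diagonal automorphisms, its graph automorphism is induced by any orthogonal matrix of determinant $-1$. It therefore maps into $G(d,1,m)\smallsetminus W_0$, which is disjoint from $W_0\Sc$. Take $\Theta_0=\Phi\times\Gamma$.

\step{Case (V).} The group $E=O_2(W_0)$ is $C_4\circ2^{1+4}$ or $Q_8$. It acts absolutely irreducibly on $A/A^p$, so $C_{\Aut(A)}(E)=\Sc$ by Nakayama's lemma. The automorphisms of $E$ which fix $Z(E)$ pointwise form, modulo inner ones, the group $Sp_4(2)$ or $\Sigma_3$. They are thus all induced by $W_0$. Hence $\varphi\in W_0\Sc$, and $\mathrm{Im}(\omega)\cong\Sc/Z(E)$ is generated by $r$. Its order is $b$ for $E_8$ and $|b|_3$ for ${}^2\!F_4$. Take $\Theta_0=\Phi$ or $O_3(\Phi)$, respectively.
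\end{proof}

\begin{Prop}\label{G2}
Let $p=2$ and $G^*=G_2(3)$. Then $G^*\sim_2G_2(5)$, and $\kappa_{G^*}$ and $\mu_{G^*}$ are isomorphisms.
\end{Prop}

\begin{proof}
The equivalence follows from Theorem \ref{equiv}(a). By Theorem \ref{mu} and the results for $G_2(5)$, $\mu_{G^*}$ is an isomorphism between groups of order at most $2$. The torus of $G^*$ twisted by $-1$ is a group $A^*\cong C_4\times C_4$, normal in a Sylow $2$-subgroup, with $\Aut_{G^*}(A^*)=W$. The generator of $\Out(G^*)\cong C_2$ has a representative which normalizes $A^*$ and exchanges the two classes of reflections in $W$. So no representative centralizes $A^*$, and $\bar\kappa_{G^*}$ is injective.
\end{proof}

\appendix
\section{Injectivity of $\mu_G$}

Let $p=2$, and let $G$ be as in case (I), with the notation of Section \ref{s4}. Let $\bar T_0\le\bar T$ be the maximal split torus, with cocharacter lattice $Y_0$. Then $C_{\bar G}(\bar T_0)=\bar T$ and $\bar T_0[4]\le A$.

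We recall some facts on strongly embedded subgroups \cite[\S6.4]{Su}. In a group of even order, a proper subgroup is strongly embedded if it contains the normalizer of every nontrivial subgroup of some Sylow $2$-subgroup. It is then self-normalizing, and its distinct conjugates meet in subgroups of odd order. Involutions in distinct conjugates have product of odd order, and all involutions are conjugate.

\begin{Prop}\label{rigid}
For $G$ as in case \textup{(I)}, $\mu_G$ is injective.
\end{Prop}

\begin{proof}
Let $[\tau]\in\Ker(\mu_G)$. By Lemma \ref{gasch}, we can assume that $\tau|_S=\Id$ and $\tau_A=\Id$. Suppose that $\tau\ne\Id$. Call a centric subgroup $P$ \emph{bad} if $\tau$ moves some morphism $P\to S$. This property is invariant under $\cF$-conjugacy. Choose a bad subgroup $P$ of maximal order which is fully normalized, and set
\[ R=N_S(P),\qquad H=\Aut_\cL(P),\qquad D=Z(P)[2],\qquad\Lambda=\Aut_G(D). \]

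\step{Step 1: $P$ is Sylow in $C_G(D)$.} If $P<S$, then each conjugate $P'\le S$ of $P$ has an isomorphism to $P$ which extends to $N_S(P')>P'$, and so is fixed by $\tau$. Hence $\tau_P\ne\Id$, as is also clear if $P=S$. By Lemma \ref{gasch}, $\tau_P=c_g$ for some $g\in Z(R)$, and $H_1=C_H(g)$ is a proper subgroup of $H$ containing $R$. For $P<Q\le R$, the elements of $N_H(Q)$ extend to $Q$, and so lie in $H_1$. Thus $H_1/P$ is strongly embedded in $H/P$ if $P<S$.

Set $H_0=C_H(D)\trianglelefteq H$. Its elements of odd order centralize $Z(P)$, so $H_0=O^2(H_0)(H_0\cap R)\le H_1$. Therefore $H_0/P$ has odd order, and $P$ is Sylow in $C_G(D)$. By the Frattini argument, $\Lambda=H/H_0$. If $P<S$, then $\Lambda_1=H_1/H_0$ is strongly embedded in $\Lambda$.

\step{Step 2: $D\not\le A$.} Otherwise $A\le C_S(D)=P$, and $\bar T_0$ is a maximal split torus of $C_{\bar G}(D)^0$. Such tori are conjugate under $C_G(D)$. By two Frattini arguments, each element of $\Lambda$ is induced by an element of $N_G(\bar T)\cap N_G(P)$. The class of this element in $H$ restricts to an automorphism of $A$, and so is fixed by $\tau$. Then $H=H_1H_0=H_1$, a contradiction. Since $Z(S)\le A$, it follows that $P<S$.

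\step{Step 3: Transvections.} By Step 2, some character $\chi\colon D\to\{\pm1\}$, $\chi\ne1$, occurs in $Y_0$. Let $\bar T_\chi\le\bar T_0$ be the subtorus corresponding to its eigenlattice. It is normalized by $P$, so $P$ fixes an involution $y\in\bar T_\chi$. Since $P$ is centric, $y\in D$. Choose $t\in\bar T_\chi$ with $t^2=y$. Then $t\in A$, and for $x\in D$,
\[ {}^tx=x\quad\text{if }\chi(x)=1,\qquad{}^tx=yx\quad\text{if }\chi(x)=-1. \]
So $t$ induces a transvection on $D$, with center $y$ and character $\chi$.

Hence all involutions in $\Lambda$ are transvections. Two transvections generate a $2$-group unless the character of each is nontrivial on the center of the other. In that case they generate $\Sigma_3$, acting faithfully on the four-group generated by their centers. Taking involutions in distinct conjugates of $\Lambda_1$, we get such a subgroup $\Sigma_3$ and such a four-group $V$. Let $t_1,t_2,t_3$ be the involutions in this $\Sigma_3$.

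The character of any involution $t'\in\Lambda$ is trivial on the center of some $t_i$. So $\gen{t',t_i}$ is a $2$-group, and $t'$ lies in the same conjugate of $\Lambda_1$ as $t_i$. Thus $\Lambda_1$ has exactly three conjugates. Their intersection has odd order, so $|\Lambda|_2=2$, and $t_1,t_2,t_3$ are the only involutions in $\Lambda$. We draw three conclusions.
\begin{enumerate}
\item[(a)] $V$ is $\Lambda$-invariant, and $C_\Lambda(V)$ has odd order. Hence $P$ is Sylow in $C_G(V)$, and $R$ is Sylow in $N_G(V)$.
\item[(b)] $H_1$ fixes an involution in $V$, since $\Lambda_1$ contains just one of the $t_i$.
\item[(c)] The pair $(\chi,y)$ is unique, since the transvections induced by $A$ commute. That is, $\chi$ is the only nontrivial character of $D$ in $Y_0$, and $y$ is the only involution of $\bar T_\chi$ fixed by $P$. Also, $y\in V$ and $\chi|_V\ne1$.
\end{enumerate}

\step{Step 4: A Levi subgroup.} By Lemma \ref{odd}, $R$ normalizes a maximal split torus $\bar T_1$ of the reductive group $\bar C=C_{\bar G}(V)^0$. By the same lemma, it normalizes a maximal split torus of $\bar L=C_{\bar G}(\bar T_1)$, which is maximal split in $\bar G$. After conjugating in $G$, we can assume that this torus is $\bar T_0$ and that $R\le S$. The conjugate of $P$ is again bad, fully normalized and of maximal order, so Steps 1--3 apply to it. By maximality, $\bar T_1=C_{\bar T_0}(V)^0$.

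The group $\bar L$ is $W_0$-conjugate to the standard Levi subgroup for a $\gamma$-stable set of simple roots, and $\bar K=[\bar L,\bar L]$ is simply connected. An element $x\in V\smallsetminus\gen y$ lies in $\bar L$, and acts on $Y_0$ as an involution whose fixed lattice is that of $\bar T_1\le Z(\bar L)$. It follows that $\bar T_\chi$ is the maximal split torus of $\bar T\cap\bar K$, and that $x$ induces $-1$ in the relative Weyl group of $\bar K$.

By the Frattini argument, $N_G(V)\cap N_G(\bar T_1)$ is transitive on the involutions of $V$. It normalizes $\bar K$, and $y\in\bar K$, so $V\le\bar K$. For the same reason $y\notin Z(\bar K)$, since otherwise $x\in Z(\bar K)\le\bar T$. Now $\gamma$ permutes a basis of the coroot lattice of $\bar K$, so all $\sigma$-fixed involutions of $\bar T\cap\bar K$ lie in $\bar T_\chi$. If $Z(\bar K)^\sigma$ had even order, then $P$ would fix an involution in it, and this would be $y$ by (c). So $Z(\bar K)^\sigma$ has odd order.

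\step{Step 5: $\bar K^\sigma$ is $G_2(q)$ or $SU_3(q)$.} By Step 4, $\bar K^\sigma$ is a product of universal groups, each with center of odd order and with $-1$ in its relative Weyl group. The possible types are $G_2$, $F_4$, $E_8$, ${}^2\!E_6$ and ${}^2\!A_{2j}$. A subdiagram of one of the first four types is the whole diagram, and one of the last type is the middle part of ${}^2\!A_{2m}$. So $\bar K$ is simple.

By the maximality of $\bar T_1$, the group $C_{\bar K}(V)^0$ contains no nontrivial split torus, and so is a torus. Centralizers of semisimple elements in $\bar K$ are connected \cite[Theorem 8.1]{St}, so $V$ lies in a maximal torus of $\bar K$. Hence no root of that torus is trivial on $V$. If the Dynkin diagram of $\bar K$ contained a path $\alpha_1,\dots,\alpha_4$, then two of the five characters
\[ 0,\quad\alpha_1,\quad\alpha_1+\alpha_2,\quad\alpha_1+\alpha_2+\alpha_3,\quad\alpha_1+\alpha_2+\alpha_3+\alpha_4 \]
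would agree on $V$, and their difference is a root. This leaves only $G_2$ and ${}^2\!A_2$.

\step{Step 6: The two remaining cases.} Suppose that $\bar K=\bar G$ has type $G_2$. Then $\bar C$ is a maximal torus and $V=\bar C[2]$. Only $\pm1\in W$ act trivially on $V$. So $|C_{\bar G}(V):\bar C|=2$, and $\sigma$ acts on the nonsplit torus $\bar C$ as $-q$. Thus $|C_G(V)|$ divides $2(q+1)^2$, so $|P|\le8$, and $P$ is abelian since $V\le Z(P)$. But $\bar T_\chi=\bar T$, so $\bar T[2]\le C_S(D)=P$. Then $P$ fixes three involutions in $\bar T_\chi$, contrary to (c).

Therefore $G=SU_{2m+1}(q)$. The group $V$ acts by its three nontrivial characters on three mutually orthogonal nonisotropic lines, and trivially on their complement. All such four-groups are conjugate in $G$, so by (a), $P$ is determined up to conjugacy, independently of $\tau$. Since $|q+1|_2=2$, we have $P=G\cap(\{\pm1\}^3\times P_0)$, with $P_0$ Sylow in $GU_{2m-2}(q)$. So $P$ is normalized by an element $\rho\in\bar K^\sigma$ which permutes an orthonormal basis of the three lines cyclically. By (b), $\rho$ does not commute with $g$.

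Let $z=\mathrm{diag}(-1,\dots,-1,1,-1,\dots,-1)\in A$, with the entry $1$ in the middle. It is central in $N_G(\bar T)$, so $\tau c_z$ is also trivial on $S$ and on $\Aut_\cL(A)$. If $\tau c_z\ne\Id$, the whole argument applies to it with the same $P$, and shows that $\rho$ does not commute with $gz$ either. However, $g$ and $z$ act on the three lines by signs, and each has equal signs on the two lines exchanged by $R$. Also, $z$ acts on the span of the three lines as $y$ does, so its signs are not all equal. Hence one of $g$ and $gz$ is a scalar on that span, and commutes with $\rho$. We conclude that $\tau c_z=\Id$, and so $[\tau]=1$.
\end{proof}

\end{document}
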